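\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Eigenvalue bounds with trapping metrics]{Eigenvalue bounds for non-self-adjoint Schr\"odinger operators with trapping metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniform resolvent estimates of Kenig--Ruiz--Sogge type, in Schatten classes, on asymptotically conic manifolds of dimension $n\ge3$ which have trapped geodesics. Although trapping always costs at least a logarithm in the $L^2$ resolvent estimate, our estimates have no loss in the spectral parameter and hold up to and including the Stein--Tomas endpoint. Apart from a condition on the ends, satisfied when their cross-sections are spheres, we assume that the $L^2$ loss is logarithmic and that along each long geodesic segment near the trapped set, one Jacobi field vanishing at the initial point is large at the final point. Conjugate points are allowed, and no condition on the curvature or the topological pressure is imposed. As a consequence, the Keller and Lieb--Thirring type bounds for complex potentials, proved by Guillarmou, Hassell and Krupchyk for non-trapping metrics, hold on these manifolds with the same exponents. For rotationally symmetric metrics on $\R\times\Sph^{n-1}$ we obtain a necessary and sufficient condition for the endpoint estimate.
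\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper shows that the Euclidean bounds for eigenvalues of Schr\"odinger operators with complex potentials do not require the geodesic flow to be non-trapping. We first recall these bounds and the obstacle created by trapping, and then describe the manifolds to which our results apply.

\subsection{Keller and Lieb--Thirring type bounds in the non-trapping case}
Let $\Delta\ge0$ be the Laplacian on $\R^n$, $n\ge3$, and let $V$ be complex valued. Frank \cite{Fr1} proved that the eigenvalues $z\in\C\setminus[0,\infty)$ of $\Delta+V$ obey the Keller type bound
\begin{equation}\label{keller}
|z|^\gamma\le C\int|V|^{\gamma+\frac n2},\qquad 0<\gamma\le\tfrac12 .
\end{equation}
By the work of B\"ogli and Cuenin \cite{BC}, this is false for $\gamma>\frac12$. The proof of \eqref{keller} rests on the uniform resolvent estimate of Kenig, Ruiz and Sogge \cite{KRS},
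\begin{equation}\label{KRS}
\|(\Delta-z)^{-1}\|_{L^{\frac{2p}{p+1}}\to L^{\frac{2p}{p-1}}}\le C|z|^{-1+\frac n{2p}},\qquad \tfrac n2\le p\le\tfrac{n+1}2 .
\end{equation}
Frank and Sabin \cite{FS} found a Schatten class version of \eqref{KRS} and deduced bounds of Lieb--Thirring type for sums of eigenvalues. The endpoint $p=\frac{n+1}2$ has a special role. It contains the Stein--Tomas theorem, and the bounds of Frank \cite{Fr3} for long range potentials, $\gamma>\frac12$, which we consider below are obtained from it by interpolation. Guillarmou and Hassell \cite{GH} proved \eqref{KRS} on non-trapping asymptotically conic manifolds, and Guillarmou, Hassell and Krupchyk \cite{GHK} extended the Schatten class estimates and the eigenvalue bounds to that setting.

The non-trapping hypothesis cannot simply be deleted, because stable trapping destroys these estimates \cite[Remark 8.8]{GHS}. Moreover, by Bony, Burq and Ramond \cite{BBR}, even the weakest trapping forces a logarithmic loss in the $L^2$ resolvent estimate, and a direct gluing argument passes this loss on to \eqref{KRS}. The question is whether the loss is really present in \eqref{KRS}.

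For Strichartz estimates, Burq, Guillarmou and Hassell \cite{BGH} discovered that it can be absent. For the spectral measure, lossless estimates including the endpoint were proved on trapping \emph{surfaces} under assumptions of negative curvature, by Huang, Sogge, Tao and Z.~Zhang \cite{HSTZ} for hyperbolic ends and by Z.~Zhang \cite{ZZ} for asymptotically Euclidean ends. These works build on the logarithmically improved spectral cluster estimates for closed manifolds of nonpositive curvature, see \cite{HS}. For such improvements without curvature assumptions, we refer to Canzani and Galkowski \cite{CG}, who treat exponents away from the endpoint, and to the recent preprint \cite{CZ}. To our knowledge, the full range in \eqref{keller} and \eqref{KRS} was not known on any trapping asymptotically conic manifold of dimension $n\ge3$.

\subsection{Asymptotically conic manifolds with trapping}
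Throughout, $(M,g)$ is a connected asymptotically conic manifold of dimension $n\ge3$. Thus, outside a compact set, $M$ is a finite union of ends $(r_0,\infty)_r\times Y$, with $Y$ closed, on which $g=dr^2+r^2\mathfrak h(1/r)$. Here $\mathfrak h(x)$ is a family of metrics on $Y$, smooth up to $x=0$. We write $\Delta_g\ge0$ for the Laplacian, $\varphi_t$ for the geodesic flow, and
\[
K=\{\rho\in S^*M:\ \{\varphi_t(\rho)\}_{t\in\R}\text{ is bounded}\}
\]
for the trapped set. For $\rho\in S^*M$ we put
\[
b(\rho,t)=\max\{|J(t)|:\ J(0)=0,\ |J'(0)|=1\},
\]
where $J$ runs over the normal Jacobi fields along the geodesic issued from $\rho$. Our hypotheses are as follows.

\begin{itemize}
\item[(H1)] Near infinity, each end of $M$ is isometric to the end of some non-trapping asymptotically conic manifold.
\item[(H2)] For each $\chi\in C_0^\infty(M)$ and all large $\la$,
\[
\|\chi(\Delta_g-\la^2- i0)^{-1}\chi\|_{L^2\to L^2}\le C_\chi\la^{-1}\log\la .
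\]
\item[(H3)] There is a neighborhood $\mc U\subset S^*M$ of $K$ such that for every $N$ we have $b(\rho,t)\ge|t|^N$ whenever $\rho,\varphi_t(\rho)\in\mc U$ and $|t|\ge t_N$.
\end{itemize}

All three hold when $M$ is non-trapping. Hypothesis (H1) holds whenever the cross-sections $Y$ are diffeomorphic to spheres, with arbitrary metrics. In particular it holds for asymptotically Euclidean manifolds of any topology. Hypothesis (H2) is known for hyperbolic trapped sets satisfying the pressure condition \cite{NZ1,Da} and for normally hyperbolic trapped sets \cite{NZ2,DV1}.

Hypothesis (H3) concerns only the \emph{largest} singular value of the differential of the exponential map. The other normal singular values may vanish, so conjugate points of multiplicity up to $n-2$ are permitted. In Section \ref{sec_ex} we verify (H3) when the curvature is negative along the trapped geodesics, more generally under a partial hyperbolicity condition, and for warped products on whose trapped set the flow is an arbitrary geodesic flow on $\Sph^{n-1}$.

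\subsection{Main results}
Let $\mc C_s$ denote the Schatten class of order $s$ on $L^2(M)$. All constants below may depend on $(M,g)$ and on the exponents.

\begin{thm}\label{thm_res}
Assume \emph{(H1)--(H3)}. Let $p\in[\frac n2,\frac{n+1}2]$ and $s>q:=\frac{p(n-1)}{n-p}$. Then for all $z\in\C\setminus\{0\}$ and $W_1,W_2\in L^{2p}(M)$,
\begin{equation}\label{main}
\|W_1(\Delta_g-z)^{-1}W_2\|_{\mc C_s}\le C|z|^{-1+\frac n{2p}}\|W_1\|_{L^{2p}}\|W_2\|_{L^{2p}} .
\end{equation}
For $z>0$ this holds for both boundary values of the resolvent.
\end{thm}

In particular, \eqref{KRS} holds on $M$ in the whole range. By Stone's formula, so does the endpoint Stein--Tomas estimate
\[
\|dE_{\sqrt{\Delta_g}}(\la)\|_{L^{p_c'}\to L^{p_c}}\le C\la^{\frac{n-1}{n+1}},\qquad \la>0,\qquad p_c:=\tfrac{2(n+1)}{n-1}.
\]

For complex valued $V\in L^p(M)$, $\frac n2\le p<\infty$, let $\Delta_g+V$ be the $m$-sectorial operator defined by its quadratic form. We set $\gamma=p-\frac n2$ and $d(z)=\operatorname{dist}(z,[0,\infty))$. Our first application concerns individual eigenvalues.

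\begin{thm}\label{thm_keller}
Assume \emph{(H1)--(H3)}.
\begin{itemize}
\item[(i)] If $0<\gamma\le\frac12$, every eigenvalue $z\in\C$ of $\Delta_g+V$ satisfies $|z|^\gamma\le C\|V\|_{L^p}^p$.
\item[(ii)] If $\gamma=0$ and $\|V\|_{L^{n/2}}$ is small enough, there are no eigenvalues.
\item[(iii)] If $\gamma>\frac12$, every eigenvalue satisfies $d(z)^{\gamma-\frac12}|z|^{\frac12}\le C\|V\|_{L^p}^p$.
\end{itemize}
\end{thm}

The second application concerns sums of eigenvalues.

\begin{thm}\label{thm_LT}
Assume \emph{(H1)--(H3)}, and let $z_j$ be the eigenvalues of $\Delta_g+V$ in $\C\setminus[0,\infty)$, counted with algebraic multiplicity.
\begin{itemize}
\item[(i)] If $\gamma=0$, then $\sum_j(1+|z_j|)^{-1}\Im\sqrt{z_j}<\infty$, where $\Im\sqrt{z_j}>0$.
\item[(ii)] If $0<\gamma\le\frac12$, $\eps\ge0$ and $\eps>\frac{p(2n-1)-n^2}{n-p}$, then
\[
\sum_j\frac{d(z_j)}{|z_j|^{(1-\eps)/2}}\le C\|V\|_{L^p}^{\frac{(1+\eps)p}{2p-n}} .
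\]
\item[(iii)] If $\gamma>\frac12$, $\eps>0$ and $0<\eps'<\frac\gamma p$, then with $m=C\|V\|_{L^p}^{p/\gamma}$ and any $\mu\ge1$,
\[
\sum_{|z_j|\le m}\Big(\frac{d(z_j)}m\Big)^{2\gamma+\eps}\le C,\qquad
\sum_{|z_j|\ge\mu m}\Big(\frac{d(z_j)}{|z_j|}\Big)^{2\gamma+\eps}\Big(\frac{|z_j|}m\Big)^{\frac\gamma p-\eps'}\le C\mu^{-\eps'} .
\]
\end{itemize}
\end{thm}

The conclusions of Theorems \ref{thm_keller} and \ref{thm_LT} are those of \cite[Theorems 4--6]{GHK}. Among rotationally symmetric metrics on $\R\times\Sph^{n-1}$, our hypotheses single out exactly those for which the endpoint estimate is true.

\begin{thm}\label{thm_warp}
Let $g=dr^2+\alpha(r)^2g_0$ be an asymptotically conic metric on $\R\times\Sph^{n-1}$.
\begin{itemize}
\item[(i)] If $\alpha''>0$ at every critical point of $\alpha$, then \emph{(H1)--(H3)} hold, for any metric $g_0$ on $\Sph^{n-1}$.
\item[(ii)] If $g_0$ is the round metric and $\alpha''\le0$ at some critical point, then \eqref{KRS} fails for every $p\in[\frac n2,\frac{n+1}2]$ with $p>\frac{5n+6}{12}$. In particular it fails at $p=\frac{n+1}2$, and when $n\ge7$ it fails in the whole range.
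\end{itemize}
\end{thm}

Every metric in Theorem \ref{thm_warp} is trapping. Part (i) applies, for instance, to $\alpha(r)=(1+r^2)^{1/2}$.

\begin{rem}
For non-trapping metrics \eqref{main} holds also with $s=q$ \cite{GHK}. We do not obtain this borderline Schatten class, but Theorems \ref{thm_keller} and \ref{thm_LT} do not need it. We do not claim that (H2) or (H3) is necessary outside the class of Theorem \ref{thm_warp}. Hypothesis (H1) serves only to make \cite{GHK} applicable near infinity.
\end{rem}

\subsection{Outline of the paper}
Section \ref{sec_strat} lists the results that we quote, reduces Theorem \ref{thm_res} to high energies on the spectrum, and explains the strategy. Section \ref{sec_ref} proves a refinement of the local Stein--Tomas estimate. In Section \ref{sec_decay} this is combined with (H3) to give decay of the propagator up to logarithmic times. The proof of Theorem \ref{thm_res} is completed in Section \ref{sec_spec}. Section \ref{sec_eig} treats the eigenvalue bounds and Section \ref{sec_ex} the examples. Appendix \ref{app} contains the proof of a bilinear estimate used in Section \ref{sec_ref}.

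\section{Strategy of the proof of Theorem \ref{thm_res}}\label{sec_strat}

\subsection{Schatten norm estimates on non-trapping manifolds}
We write $\|\cdot\|_s$ for the norm of $\mc C_s$, and $\|\cdot\|$ for the norm of a function in $L^2$ or of an operator on $L^2$. For large $\la$ we set
\[
h=\la^{-1},\quad P=\frac{\Delta_g-\la^2}{2\la},\quad U(t)=e^{-itP},\quad R_\pm=(P\mp i0)^{-1},\quad \Pi=\frac{R_+-R_-}{2i}.
\]
The group $U(t)$ quantizes the Hamilton flow of $\frac12|\xi|_g^2$, which we also denote by $\varphi_t$. Hypothesis (H2) reads $\|\chi R_\pm\chi\|\le C\log\la$. A \emph{normalized weight} is a bounded, compactly supported function $W$ with $\|W\|_{L^{2p}}^2\le\la^{1-n/p}$. By density, \eqref{main} at $z=\la^2\pm i0$ is the statement that
\begin{equation}\label{goal}
\|W_1R_\pm W_2\|_s\le C\quad\text{for all normalized weights }W_1,W_2 .
\end{equation}
As $\Pi\ge0$ on compactly supported functions, H\"older's inequality for Schatten norms gives
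\begin{equation}\label{CS}
\|X^*\Pi Y\|_s\le\|X^*\Pi X\|_{s_1}^{1/2}\|Y^*\Pi Y\|_{s_2}^{1/2},\qquad \tfrac2s=\tfrac1{s_1}+\tfrac1{s_2},
\end{equation}
whenever the functions in the ranges of $X$ and $Y$ are supported in a fixed compact set.

We shall use four facts about a \emph{non-trapping} asymptotically conic manifold.
\begin{itemize}
\item[(N1)] For normalized weights, $\|W_1R_\pm W_2\|_q+\|W_1(P\pm i)^{-1}W_2\|_q\le C$. This is \cite[Theorem 2]{GHK}.
\item[(N2)] For $\chi\in C_0^\infty$ we have $\|\chi R_\pm\chi\|\le C$, see \cite{VZ}.
\item[(N3)] Let $B_1,B_2$ be semiclassical scattering pseudodifferential operators with disjoint supports, with $B_2$ compactly supported. Suppose that the microsupport of $B_1$ meets neither the forward geodesics from the microsupport of $B_2$ in $\{|\xi|_g=1\}$ nor the outgoing radial set at infinity. Then the kernel of $B_1R_+B_2$ is $O(h^\infty\jap r^{-\infty})$.
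\item[(N4)] On an open set of pairs $x\ne y$ which are joined by a unique geodesic, and are not conjugate along it, $R_+(x,y)=\la^{\frac{n-1}2}e^{i\la d(x,y)}a(x,y;\la)$, with $a$ bounded in $C^\infty_{\rm loc}$. Here $d(x,y)$ is the Riemannian distance.
\end{itemize}
The last two are contained in the description of the resolvent kernel in \cite[Theorem 1.1]{HW}; compare \cite[Proposition 5.1]{GHK}. Complex conjugation exchanges $R_+$ with $R_-$ and reverses the flow, so each statement about $R_+$ has a counterpart for $R_-$.

\subsection{Strategy}\label{sub_strat}
It suffices to prove \eqref{goal} for large $\la$. Indeed, for $z$ in a bounded interval $(0,\la_0^2]$ the estimate \eqref{main} is proved in \cite{GHK} without any assumption on the geodesic flow; see the remark following Theorem 3 there. To pass to other $z$, take $W_1,W_2\in C_0^\infty(M)$ and $Z$ of finite rank, and consider
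\[
\zeta\mapsto\zeta^{2-\frac np}\operatorname{tr}\big(ZW_1(\Delta_g-\zeta^2)^{-1}W_2\big),\qquad\Im\zeta>0 .
\]
By polarization, this is $\zeta^{1-n/p}$ times a linear combination of functions $\zeta\jap{(\Delta_g-\zeta^2)^{-1}f,f}$, each of which has nonnegative imaginary part. It therefore lies in the Smirnov class of the half-plane and is bounded by the essential supremum of its boundary values. Duality and density now give \eqref{main} for all $z\ne0$.

In proving \eqref{goal}, everything except the part microlocalized near $K$ on both sides can be handled by gluing non-trapping resolvents. For that part we follow the principle of \cite{BGH}: a lossless estimate for $U(t)$ on a time interval of length $c\log\la$ compensates the logarithm in (H2). The difficulty is to prove such an estimate at the endpoint. At time $t$ there may be exponentially many geodesics between two points, together with caustics of arbitrary type, so pointwise kernel bounds are not adequate.

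We therefore make no attempt to describe the kernel. We first show that the local Stein--Tomas estimate can be nearly saturated only by functions which correlate with a spherical wave whose center is determined to within $O(h^{1/2})$. A positive commutator argument then shows that $U(t)$ cannot carry one such wave to another. If it did, two observables whose Poisson bracket has size $b(\rho,t)$ would both be determined to within $O(h^{1/2})$, contrary to the uncertainty principle. This argument takes place in $L^2$ and never sums over geodesics.

\section{A refined Stein--Tomas estimate}\label{sec_ref}

Fix $0<\delta<\delta_1$, with $2\delta_1$ smaller than $1$ and than the injectivity radius. A \emph{spherical wave operator} is an operator
\begin{equation}\label{S}
Sf(x)=\la^{\frac{n-1}2}\int_Me^{\pm i\la d(x,y)}a(x,y;\la)f(y)\,dy,
\end{equation}
where $a$ is bounded in $C^\infty$ and supported in a fixed compact subset of $\{\delta<d(x,y)<\delta_1\}$. Let $\mc S$ be the set of functions
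\[
v=e^{\pm i\la d(x,\cdot)}w,\qquad x\in M,\quad \supp w\subset\{\delta\le d(x,\cdot)\le\delta_1\},\quad \|w\|+h^{1/2}\|\nabla w\|\le1,
\]
and put $\mc N(f)=\sup_{v\in\mc S}|\jap{f,v}|\le\|f\|$.

\begin{prop}\label{prop_ref}
There is $\kappa=\kappa(n)\in(0,1)$ such that every spherical wave operator satisfies
\begin{equation}\label{refined}
\|Sf\|_{L^{p_c}}\le C\la^{1/p_c}\|f\|^{1-\kappa}\mc N(f)^\kappa .
\end{equation}
\end{prop}

The use of a Whitney decomposition and a bilinear estimate to refine a linear one goes back to \cite{TVV,BV}, see also \cite{KV}, and was adapted to eigenfunctions by Blair and Sogge \cite{BlS}.

By conjugation and a partition of unity, we may assume that the sign in \eqref{S} is $+$ and that $a$ is supported in a product $X\times Y$ of small balls. Choose coordinates $y=(y_1,y')$ in which $g_{jk}=\delta_{jk}$ and $-\p_yd=e_1$ at the center. For fixed $y_1$ let
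\[
\mc Tu(x)=\la^{\frac{n-1}2}\int e^{i\la\phi(x,y')}a(x,y_1,y')u(y')\,dy',\qquad\phi(x,y')=d(x,(y_1,y')).
\]
The map $y'\mapsto\p_x\phi(x,y')$ parametrizes an open subset of the cosphere at $x$, which is strictly convex. H\"ormander's $L^2$ estimate \cite[Chapter 2]{So} and the Lorentz space form of Stein's theorem \cite[Theorem 1.2]{BaS} give, uniformly in $y_1$,
\begin{equation}\label{stein}
\|\mc T\|_{L^2\to L^2}\le C,\qquad\|\mc T\|_{L^2\to L^{p_c,2}}\le C\la^{1/p_c}.
\end{equation}
Integrating in $y_1$, we get the same bounds for $S$. To a set $E\subset X$ of positive measure we attach the aperture and the length of a Knapp example of the same volume,
\[
\theta_E=(\la^n|E|)^{-\frac1{n+1}},\qquad\ell_E=\la^{-1}\theta_E^{-2}=\la^{2/p_c}|E|^{1-2/p_c}.
\]
The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem_bil}
There are $\nu=\nu(n)\in(0,1)$ and $\theta_*>0$ with the following property. Let $\theta_E\le\theta\le\theta_*$, and let $u_1,u_2$ be supported in a ball of radius $10n\theta$, with supports at distance at least $\theta/2$. Then
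\[
\int_E|\mc Tu_1\,\mc Tu_2|\le C\ell_E(\theta_E/\theta)^\nu\|u_1\|\|u_2\| .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop_ref}]
In the first step we prove \eqref{refined} with $\mc N$ replaced by $\mc N'(f)=\sup|\jap{f,v_0}|$, where the supremum is over
\begin{equation}\label{v0}
v_0=e^{-i\la d(x,\cdot)}w,\qquad x\in X,\quad\supp w\subset Y,\quad\|w\|+h^{1/2}\|\nabla_{y'}w\|\le1 .
\end{equation}
We claim that for every $E$ and every $L\ge1$,
\begin{equation}\label{weak}
\int_E|Sf|^2\le C\ell_E\big(L^{-\nu}\|f\|^2+L^{n-1}\mc N'(f)^2\big).
\end{equation}
If $L\theta_E<h^{1/2}$, then $\ell_E>L^2$ and \eqref{weak} follows from the $L^2$ bound. Assume then that $L\theta_E\ge h^{1/2}$.

We may suppose that $\theta_*\ge h^{1/2}$ is dyadic and that $y'$ stays near the center of one dyadic cube of side $\theta_*$. Let $\theta_0$ be the smallest dyadic number $\ge\min(L\theta_E,\theta_*)$. Take a partition of unity $\{\beta_\sigma\}$ indexed by the dyadic cubes $\sigma$ of side $\theta_0$, with $\beta_\sigma\ge0$ supported within distance $\theta_0/4$ of $\sigma$ and $|\nabla\beta_\sigma|\le C/\theta_0$. For a dyadic cube $\tau$ of side at least $\theta_0$ put $u_\tau=\sum_{\sigma\subset\tau}\beta_\sigma u$. The Whitney decomposition gives
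\[
|\mc Tu|^2\le\sum_{\theta_0\le\theta<\theta_*}\ \sum_{\tau\sim\tau'}|\mc Tu_\tau\,\mc Tu_{\tau'}|+C\sum_\sigma|\mc T(\beta_\sigma u)|^2 ,
\]
where $\tau\sim\tau'$ are non-adjacent cubes of side $\theta$ with adjacent parents. In the first sum $\theta\ge L\theta_E$. By Lemma \ref{lem_bil}, its integral over $E$ is at most $C\ell_EL^{-\nu}\|u\|^2$.

We apply this to $u=f(y_1,\cdot)$ and use $|Sf|^2\le C\int|\mc Tu|^2dy_1$. For the second sum, fix $x$ and let $\int\sum_\sigma|c_\sigma(y_1)|^2dy_1=1$. Since $\theta_0\ge h^{1/2}$, the function
\[
w=\theta_0^{-\frac{n-1}2}\,\overline{a(x,y)}\sum_\sigma c_\sigma(y_1)\beta_\sigma(y')
\]
satisfies \eqref{v0} up to a constant. By duality,
\[
\int\sum_\sigma|\mc T(\beta_\sigma u)(x)|^2dy_1\le C(\la\theta_0)^{n-1}\mc N'(f)^2 .
\]
As $|E|(\la\theta_0)^{n-1}=\ell_E(\theta_0/\theta_E)^{n-1}\le C\ell_EL^{n-1}$, this proves \eqref{weak}.

Optimizing in $L$ and taking the supremum over $E$, we obtain
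\[
\|Sf\|_{L^{p_c,\infty}}\le C\la^{1/p_c}\|f\|^{1-\kappa'}\mc N'(f)^{\kappa'},\qquad\kappa'=\tfrac\nu{n-1+\nu}.
\]
The inequality $\|F\|_{L^{p_c}}\le C\|F\|_{L^{p_c,2}}^{2/p_c}\|F\|_{L^{p_c,\infty}}^{1-2/p_c}$ and \eqref{stein} complete the first step, with $\kappa=(1-2/p_c)\kappa'$.

In the second step we recover the derivative in $y_1$ from the equation. Let $Q=\Op(c_0)$ be a self-adjoint semiclassical pseudodifferential operator supported near $Y$. We take $c_0$ supported near $Y\times\{e_1\}$ and equal to $1$ near $\{(y,-\p_yd(x,y)):(x,y)\in X\times Y\}$. The kernel of $S(1-Q)$ is $O(h^\infty)$ in $C^\infty$ and supported near $X\times Y$, so $\|S(1-Q)f\|_{L^{p_c}}\le C\mc N(f)$. By the eikonal equation, $\widetilde S=S(1+ih^{1/2}P)$ is a spherical wave operator supported in $X\times Y$, and
\[
SQ=\widetilde S(1+ih^{1/2}P)^{-1}Q .
\]
In view of the first step for $\widetilde S$, it remains to show that $Qv_1$ is a bounded multiple of an element of $\mc S$, where $v_1=(1-ih^{1/2}P)^{-1}v_0$ and $v_0$ is as in \eqref{v0}.

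Put $f_k(y,\eta)=\eta_k+\p_{y_k}d(x,y)$. For $k\ge2$ and $c\in C_0^\infty$ supported near $\supp c_0$, we have $\|\Op(cf_k)v_0\|\le Ch^{1/2}$. The same holds for $v_1$, because $[P,\Op(cf_k)]=O(1)$. Also $\|(h^2\Delta_g-1)v_1\|=2h\|Pv_1\|\le Ch^{1/2}$. Now
\[
|\eta|_g^2-1=\sum_{j,k}g^{jk}(\eta_j-\p_{y_j}d)f_k ,
\]
and the coefficient of $f_1$ is close to $2$ on $\supp c_0$. Solving for $f_1$, we conclude that $\|\Op(c_0f_k)v_1\|\le Ch^{1/2}$ for all $k$. Hence $\|(hD_{y_k}+\p_{y_k}d)Qv_1\|\le Ch^{1/2}$ for all $k$, as required.
\end{proof}

\section{Decay up to logarithmic times}\label{sec_decay}

\subsection{An uncertainty principle}
The manifold $M$ has bounded geometry. We define $\Op$ by Weyl quantization in a uniform family of charts, so that real symbols give self-adjoint operators and compactly supported symbols give compactly supported kernels. A family of symbols depending on $t$, and possibly on other parameters, is called \emph{tame} if it is supported in $\{|\xi|_g\le3\}$ and its $C^k$ norm is at most $C_ke^{C_k|t|}$ for each $k$. Products, Poisson brackets and composition with $\varphi_t$ preserve tameness.

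For tame symbols, the following relations hold with errors $O(he^{C|t|})$ in operator norm:
\begin{gather*}
\Op(a_1)\Op(a_2)\simeq\Op(a_1a_2),\qquad \tfrac ih[\Op(a_1),\Op(a_2)]\simeq\Op(\{a_1,a_2\}),\\
U(-t)\Op(a)U(t)\simeq\Op(a\circ\varphi_t).
\end{gather*}
Likewise $\Op(a)\ge-O(he^{C|t|})$ when $a\ge0$, and $\|\Op(a)\|^2\le\sup|a|^2+O(he^{C|t|})$. These are the usual formulas of the calculus \cite[Chapters 4, 11, 14]{Zw}, whose remainders involve finitely many derivatives; the Egorov formula follows from the commutator formula by Duhamel's principle. We use them finitely many times, and only for
\[
|t|\le T:=c_*\log\la ,
\]
where $c_*>0$ is so small that all the factors $e^{C|t|}$ which occur are at most $h^{-1/8}$.

\begin{lem}\label{lem_unc}
Let $f,\tilde f,m$ be real tame symbols with $|m|\le1$. Suppose that, for one choice of sign, $\pm\{\tilde f,f\}\ge\beta\ge1$ on $\supp m$. If $\|v\|,\|\tilde v\|\le1$ and $\|\Op(f)v\|+\|\Op(\tilde f)\tilde v\|\le Ch^{1/2}$, then
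\[
|\jap{\Op(m)v,\tilde v}|\le C\beta^{-1/2}.
\]
\end{lem}

\begin{proof}
This is a commutator argument of Putnam--Kato and Mourre type. We may assume that the sign is $+$ and that $m\ne0$, so that $\beta\le Ce^{C|t|}$. Put
\[
F=h^{-1/2}\Op(f),\quad\widetilde F=h^{-1/2}\Op(\tilde f),\quad Q=\Op(m),\quad L=i[\widetilde F,F],\quad\Theta=(\widetilde F+i)^{-1}.
\]
Then $L=\Op(\{\tilde f,f\})+O(h^{7/8})$ and $\|L\|\le Ch^{-1/8}$. The commutators of $F$, $\widetilde F$, $\Theta$ with $Q$ and with $L$ are $O(h^{3/8})$. From
\[
[e^{i\tau\widetilde F},F]=\tau e^{i\tau\widetilde F}L+O(\tau^2h^{3/8}),\qquad\arctan x=\int_0^\infty e^{-\tau}\sin(\tau x)\frac{d\tau}\tau
\]
we obtain $i[\arctan\widetilde F,F]=\Theta^*\Theta L+O(h^{3/8})$.

Take the expectation of this identity in the state $Qv$. The left hand side is at most $\pi\|FQv\|\|Qv\|\le C$. The right hand side equals $\jap{QLQ\Theta v,\Theta v}+O(h^{1/4})$. By G\aa rding's inequality for the symbol $m^2(\{\tilde f,f\}-\beta)\ge0$, it is at least $\beta\|Q\Theta v\|^2-O(h^{1/4})$. Thus $\|\Theta Qv\|\le C\beta^{-1/2}$, and
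\[
|\jap{Qv,\tilde v}|\le\|\Theta Qv\|\,\|(\widetilde F-i)\tilde v\|\le C\beta^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Propagation of spherical waves}
Fix $a_0\in C_0^\infty(T^*M;[0,1])$, equal to $1$ near $K$ and supported in $\{\frac12<|\xi|_g<2\}$. We take its support so close to $K$ that $\varphi_\tau(\rho)\in\mc U$ for $|\tau|\le1$ and all $\rho\in S^*M$ in a neighborhood of $\supp a_0$. Let $A=\Op(a_0)$.

\begin{prop}\label{prop_waves}
Assume \emph{(H3)}. For every $N$, all $|t|\le T$ and all $v,v'\in\mc S$,
\[
|\jap{AU(t)Av,v'}|\le C_N\jap t^{-N}.
\]
\end{prop}

\begin{proof}
We may assume that $|t|$ is large. Write $v=e^{\pm i\la d(x,\cdot)}w$. In normal coordinates at $x$, let $f_k$ be the function $\eta_k\mp\p_{y_k}d(x,y)$, multiplied by a cutoff which equals $1$ near $\{\delta\le d(x,y)\le\delta_1,\ |\eta|_g\le2\}$ and is supported in $\{\delta/2<d(x,y)<2\delta_1\}$. Then $\|\Op(f_k)v\|\le Ch^{1/2}$. Where the cutoff equals $1$, the $f_k$ are defining functions of a Lagrangian $\Lambda\subset S^*M$, which consists of covectors along geodesics through $x$. Their Hamilton vector fields span $T\Lambda$.

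Define $x'$, $f_l'$, $\Lambda'$ in the same way from $v'$. Put $\tilde v=U(-t)v'$ and $\tilde f_l=f_l'\circ\varphi_t$. By the Egorov formula, $\|\Op(\tilde f_l)\tilde v\|\le Ch^{1/2}$ and
\[
\jap{AU(t)Av,v'}=\jap{\Op(m)v,\tilde v}+O(h^{7/8}),\qquad m=(\psi a_0)\cdot\big((\psi'a_0)\circ\varphi_t\big).
\]
Here $\psi,\psi'$ are spatial cutoffs to small neighborhoods of the two annuli.

Let $\omega=e^{-C_1|t|}$. We claim that, if $C_1$ is large enough, every $\rho\in\supp m$ satisfies
\begin{equation}\label{alt}
\max_k|f_k(\rho)|>\omega,\quad\text{or}\quad\max_l|\tilde f_l(\rho)|>\omega,\quad\text{or}\quad\max_{k,l}|\{f_k,\tilde f_l\}(\rho)|>|t|^{2N}.
\end{equation}
Suppose that the first two alternatives fail. We write $o(1)$ for quantities bounded by $C\omega e^{C|t|}$, with $C$ independent of $C_1$. Then $\rho$ is within $o(1)$ of a point $\rho_0\in\Lambda$, and $\varphi_t(\rho_0)$ is within $o(1)$ of a point $\rho_0'\in\Lambda'$. Choose $\tau,\tau'\in[-1,1]$ such that
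\[
\rho_1=\varphi_{-\tau}(\rho_0)\in S_x^*M,\qquad\rho_1'=\varphi_{\tau'}(\rho_0')\in S_{x'}^*M ,
\]
and let $t_1=\tau+t+\tau'$. The points $\rho_1$ and $\varphi_{t_1}(\rho_1)$ lie in $\mc U$, and the latter is within $o(1)$ of $\rho_1'$. By (H3) there is a unit vector $Z_1$, tangent to $S_x^*M$ at $\rho_1$, for which the projection $J$ of $d\varphi_{t_1}Z_1$ to $TM$ has length $|J|\ge|t_1|^{2N+1}$. The vector $J$ is normal to the geodesic.

Take normal coordinates at $x'$ in which $\rho_1'=(0,e_1)$, and set
\[
F_j=(y_j-y_1\eta_j/\eta_1)\circ\varphi_{\tau'},\qquad j=2,\dots,n .
\]
By the Gauss lemma these functions vanish on $\Lambda'$ near $\rho_0'$. Hence $F_j=\sum_lc_{jl}f_l'$ there, with $c_{jl}$ bounded in $C^1$. The differential of $y_j-y_1\eta_j/\eta_1$ at $\rho_1'$ is $dy_j$. With $Z=d\varphi_\tau Z_1\in T_{\rho_0}\Lambda$, we therefore get
\[
|J|\le C\max_j|d(F_j\circ\varphi_t)(Z)|+o(1)\le C\max_l|d\tilde f_l(Z)|+o(1).
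\]
As $Z$ is a bounded linear combination of the vectors $H_{f_k}(\rho_0)$, the right hand side is at most $C\max_{k,l}|\{f_k,\tilde f_l\}(\rho)|+o(1)$. This proves \eqref{alt}.

Using cutoffs in the quantities $f_k/\omega$, $\tilde f_l/\omega$ and $|t|^{-2N}\{f_k,\tilde f_l\}$, we write $m$ as a sum of boundedly many tame symbols $m'$ with $|m'|\le1$. On the support of each of them, one fixed inequality among
\[
|f_k|\ge\omega/2,\qquad|\tilde f_l|\ge\omega/2,\qquad\pm\{f_k,\tilde f_l\}\ge|t|^{2N}/2
\]
holds. In the first case $m'/f_k$ is tame, so $\|\Op(m')v\|\le Ch^{3/8}$. In the second case $\|\Op(m')\tilde v\|\le Ch^{3/8}$ for the same reason. In the third case Lemma \ref{lem_unc} gives the bound $C|t|^{-N}$. Since $h^{3/8}\le C_N\jap t^{-N}$ for $|t|\le T$, the proof is complete.
\end{proof}

\begin{cor}\label{cor_decay}
Assume \emph{(H3)}. Let $S_1,S_2$ be spherical wave operators, $p\in[\frac n2,\frac{n+1}2]$, and $W_1,W_2$ normalized weights. Then for every $N$,
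\[
\|W_1S_1AU(t)AS_2^*W_2\|\le C_N\jap t^{-N},\qquad|t|\le T .
\]
\end{cor}

\begin{proof}
Let $B=AU(t)A$ and $f=\la^{-1/p_c}S_2^*u$, where $\|u\|_{L^{p_c'}}=1$. By \eqref{stein}, $\|f\|\le C$. For $v'\in\mc S$, Propositions \ref{prop_ref} and \ref{prop_waves} give
\[
|\jap{Bf,v'}|\le\la^{-1/p_c}\|S_2B^*v'\|_{L^{p_c}}\le C\mc N(B^*v')^\kappa\le C_N\jap t^{-\kappa N}.
\]
Thus $\mc N(Bf)\le C_N\jap t^{-\kappa N}$. A second application of Proposition \ref{prop_ref} yields
\[
\|S_1BS_2^*\|_{L^{p_c'}\to L^{p_c}}\le C_N\la^{\frac{n-1}{n+1}}\jap t^{-\kappa^2N}.
\]
By the Cauchy--Schwarz inequality, $\|S_1BS_2^*\|_{L^1\to L^\infty}\le C\la^{n-1}$. As $p>1$ and $N$ is arbitrary, interpolation gives the bound $C_N\la^{n/p-1}\jap t^{-N}$ from $L^{2p/(p+1)}$ to $L^{2p/(p-1)}$. H\"older's inequality finishes the proof.
\end{proof}

\section{Resolvent estimates on the spectrum. Completion of the proof of Theorem \ref{thm_res}}\label{sec_spec}

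We shall repeatedly use Caccioppoli's inequality in the following form. If $d\chi_1$ has compact support, $\chi=1$ near $\supp d\chi_1$, and $(P-\zeta)u=0$ near $\supp d\chi_1$ with $|\zeta|\le1$, then
\begin{equation}\label{cacc}
\|[P,\chi_1]u\|\le C\|\chi u\| .
\end{equation}
In the ends, $\xi_r$ denotes the variable dual to $r$.

\subsection{A parametrix}

\begin{lem}\label{lem_mixed}
On a non-trapping asymptotically conic manifold, $\|\chi R_\pm W\|_{2q}\le C$ for every $\chi\in C_0^\infty$ and all normalized weights $W$.
\end{lem}

\begin{proof}
Let $\psi$ be a cutoff which equals $1$ near infinity. We take its support so far out that the forward unit speed geodesics from $\supp\chi$ satisfy $\xi_r>\frac12$ on it.

Consider first $W'=(1-\psi)W$, and put $Y=(P-i)^{-1}W'$. Since $Y^*Y=\Im\big(\overline{W'}(P-i)^{-1}W'\big)$, we have $\|Y\|_{2q}\le C$ by (N1). If $\chi_1\in C_0^\infty$ equals $1$ near $\supp(1-\psi)$, then $P\chi_1Y=W'+i\chi_1Y+[P,\chi_1]Y$. Hence
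\[
\chi R_\pm W'=\chi\chi_1Y-\chi R_\pm\big(i\chi_1+[P,\chi_1]\big)Y ,
\]
which is bounded in $\mc C_{2q}$ by (N2) and \eqref{cacc}.

For the other part it suffices, by taking adjoints and conjugates, to estimate $W\psi R_+\chi$. Let $B$ be a properly supported quantization of $\psi\,\beta_1(\xi_r)\beta_2(|\xi|_g)$. Here $\beta_1=1$ on $[\frac13,\infty)$, $\beta_1=0$ on $(-\infty,\frac14]$, and $\beta_2\in C_0^\infty(0,\infty)$ equals $1$ near $1$. By (N3), the kernels of $(\psi-B)R_+\chi$ and $BR_-\chi$ are $O(h^\infty\jap r^{-\infty})$. Therefore
\[
W\psi R_+\chi=2iWB\Pi\chi+O_{\mc C_2}(h^\infty).
\]
The kernel of $B$ is $O(h^{-n}\jap{d(x,y)/h}^{-n-1})$. Define $\widetilde W\ge0$ by $\widetilde W(y)^2=\int|W(x)|^2|B(x,y)|\,dx$. Then $\|\widetilde W\|_{L^{2p}}\le C\|W\|_{L^{2p}}$ by Schur's test, and $\|WBu\|\le C\|\widetilde Wu\|$ by the Cauchy--Schwarz inequality. So $WB=Z\widetilde W$ with $\|Z\|\le C$. By \eqref{CS}, (N1) and (N2),
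\[
\|WB\Pi\chi\|_{2q}\le C\|\widetilde W\Pi\widetilde W\|_q^{1/2}\|\bar\chi\Pi\chi\|^{1/2}\le C .\qedhere
\]
\end{proof}

We now return to $M$ and glue model resolvents, in the manner of \cite{DV1}. By (H1), each end is isometric near infinity to the end of a non-trapping manifold. We take these neighborhoods of infinity to be disjoint from the support of $A$.

Small balls also embed in non-trapping manifolds. In normal coordinates, cut off $g_{jk}-\delta_{jk}$ between $|x|=\eps$ and $|x|=2\eps$. For small $\eps$ this gives a metric on $\R^n$, Euclidean near infinity, for which $|x|^2$ is strictly convex. It is non-trapping, and (N4) applies to distinct points of a sufficiently small ball about the origin.

We thus cover $M$ by finitely many open sets $O_j$, each an end or a small ball, and each identified with a subset of a non-trapping manifold with resolvents $R_\pm^j$. Let $\sum_j\chi_j=1$ be a subordinate partition of unity. Let $\tilde\chi_j$ be supported in $O_j$ and equal to $1$ near $\supp\chi_j$. Set
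\[
G=\sum_j\tilde\chi_jR_+^j\chi_j,\qquad D=\sum_j[P,\tilde\chi_j]R_+^j\chi_j .
\]
Then $PG=1+D$, and $D=\chi_0D$ for some real $\chi_0\in C_0^\infty(M)$ equal to $1$ on the support of $A$. The corresponding identity at non-real energies and the limiting absorption principle give $R_+=G-R_+D$. Since $R_+$ equals its transpose, we also have $R_+=G^t-D^tR_+$. Hence
\begin{equation}\label{glue}
R_+=G-G^tD+D^tR_+D .
\end{equation}
By (N1), Lemma \ref{lem_mixed} and \eqref{cacc}, normalized weights satisfy
\begin{equation}\label{pieces}
\|W_1GW_2\|_q+\|W_1G^t\chi_0\|_{2q}+\|DW_2\|_{2q}\le C .
\end{equation}
This takes care of the first two terms in \eqref{glue}. Let $\mc D$ be the set of operators $DW$ and $\overline DW$, where $W$ is a normalized weight and $\overline D$ has the complex conjugate kernel. It remains to prove that
\begin{equation}\label{goal2}
\|X^*R_+Y\|_s\le C,\qquad X,Y\in\mc D .
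\end{equation}

Only the balls contribute to $AD$. By (N4), $AD=AS^*$ for a spherical wave operator $S$, with suitable $\delta$ and $\delta_1$, and the same is true of $A\overline D$. Thus $X^*AU(t)AY$ is bounded in $\mc C_q$ by \eqref{pieces}, and its operator norm decays rapidly by Corollary \ref{cor_decay}. As $s>q$ and $\|\cdot\|_s\le\|\cdot\|_q^{q/s}\|\cdot\|^{1-q/s}$, we obtain
\begin{equation}\label{decay}
\|X^*AU(t)AY\|_s\le C\jap t^{-2},\qquad|t|\le T,\quad X,Y\in\mc D .
\end{equation}

\subsection{The resolvent near the trapped set}

\begin{lem}\label{lem_out}
Assume \emph{(H1)} and \emph{(H2)}, and let $\chi\in C_0^\infty(M)$.
\begin{itemize}
\item[(i)] There is $r_1$ such that $\|\chi R_+B\|=O(h^\infty)$ for each semiclassical pseudodifferential operator $B$ with compact support in $\{r>r_1\}$ and compact microsupport in $\{\xi_r>0\}$.
\item[(ii)] Let $B=\Op(a)$ with $a\in C_0^\infty(\{\frac12<|\xi|_g<2\})$. If $\chi_1\in C_0^\infty(M)$ equals $1$ on a sufficiently large compact set, then for $0\le t\le T$,
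\begin{equation}\label{duh}
\chi R_+B=i\chi\int_0^tU(\tau)B\,d\tau+\chi R_+\chi_1U(t)B+O(h^{1/2})
\end{equation}
in operator norm.
\end{itemize}
\end{lem}

\begin{proof}
For large $r_1$, geodesics starting in $\{r>r_1,\ \xi_r>0\}$ stay there. By (N3), $\chi GB$ and $DB$ are $O(h^\infty)$. Part (i) now follows from $R_+=G-R_+D$ and (H2).

For (ii), let $I_t=i\int_0^tU(\tau)\,d\tau$, so that $PI_t=1-U(t)$. We apply $\chi R_+$ to the identity
\[
P\chi_1I_tB=B-\chi_1U(t)B+[P,\chi_1]I_tB
\]
and obtain \eqref{duh} with the error term $-\chi R_+[P,\chi_1]I_tB$. Let $\psi$ be a cutoff to a small neighborhood of $\supp d\chi_1$. For $\tau\ge0$ the symbol $\psi\cdot(a\circ\varphi_{-\tau})$ is supported in a fixed compact subset of $\{r>r_1,\ \xi_r>\frac14\}$. By the Egorov formula there is a fixed operator $B_+$ as in (i) such that
\[
\psi U(\tau)B=B_+\psi U(\tau)B+O(h^{7/8}),\qquad0\le\tau\le T .
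\]
By (i), $\chi R_+[P,\chi_1]B_+=O(h^\infty)$. By (H2) and \eqref{cacc}, applied to the adjoint, $\|\chi R_+[P,\chi_1]\|\le C\log\la$. The error term is therefore $O(h^{7/8}\log^2\la)$.
\end{proof}

\begin{prop}\label{prop_K}
For $X,Y\in\mc D$ we have $\|X^*AR_+AY\|_s\le C$.
\end{prop}

\begin{proof}
Put
\[
F=\frac1T\int_0^TU(t)\,dt,\qquad I=i\int_0^T\Big(1-\frac tT\Big)U(t)\,dt .
\]
Averaging \eqref{duh} over $0\le t\le T$ gives $AR_+A=AIA+AR_+\chi_1FA+O(h^{1/2})$. The adjoint of the corresponding averaged identity for $R_-$, with $\chi_1$ in place of $\chi$, reads $AR_+\chi_1=AI\chi_1+AF\chi_2R_+\chi_1+O(h^{1/2})$ for some $\chi_2\in C_0^\infty(M)$. Together they give
\begin{equation}\label{three}
AR_+A=AIA+AI\chi_1FA+AF\chi_2R_+\chi_1FA+O(h^{1/2}).
\end{equation}
By \eqref{decay}, $\|X^*AIAY\|_s\le C$. Moreover,
\[
\|FAY\|_{2s}^2=\|Y^*AF^*FAY\|_s\le\frac C{T^2}\int_0^T\!\!\int_0^T\jap{t-t'}^{-2}\,dt\,dt'\le\frac CT .
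\]
In the same way $\|X^*AF\|_{2s}^2\le C/T$ and $\|X^*AI\|_{2s}^2\le CT$. Inserting these bounds and \eqref{pieces} in \eqref{three}, we get
\[
\|X^*AR_+AY\|_s\le C+CT^{-1}\|\chi_2R_+\chi_1\| .
\]
Since $T=c_*\log\la$, the right hand side is bounded by (H2).
\end{proof}

\subsection{Operator partition of unity}
Every point of $S^*M\setminus K$ escapes to infinity in at least one time direction, and escape is an open condition. We can therefore write
\[
\chi_0=A_0+A_++A_-+A_e,\qquad A_0=A,\quad A_\pm=\Op(a_\pm).
\]
Here $a_\pm\in C_0^\infty(\{\frac12<|\xi|_g<2\})$ is supported on trajectories which escape as $t\to\pm\infty$, and the principal symbol of $A_e$ vanishes near $S^*M$. For every $\chi\in C_0^\infty(M)$ we claim that
\begin{equation}\label{nontrap}
\|\chi R_+A_+\|+\|\chi R_-A_-\|+\|\chi R_+A_e\|\le C .
\end{equation}
For the first term, use \eqref{duh} with a fixed $t$ such that $\varphi_t(\supp a_+)$ lies far out in $\{\xi_r>0\}$. Then $\chi_1U(t)A_+=BU(t)+O(h)$ with $B$ as in Lemma \ref{lem_out}(i), so $\chi R_+\chi_1U(t)A_+=O(h\log\la)$. The second term is treated by time reversal. For the third, ellipticity gives $A_e=(h^2\Delta_g-1)B'+hB''$ with $B',B''$ bounded and compactly supported. Hence $\chi R_+A_e=O(h\log\la)$.

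To finish, we pass between the two resolvents through the spectral measure, a device used in \cite{GH,GHK}. Let $j,k\in\{0,+,-,e\}$ and $X,Y\in\mc D$. At least one of the two operators
\begin{equation}\label{blocks}
X^*A_j^*R_+A_kY,\qquad X^*A_j^*R_-A_kY
\end{equation}
is bounded in $\mc C_s$. For $j=k=0$ this is Proposition \ref{prop_K}. Otherwise it follows from \eqref{pieces} together with \eqref{nontrap} or its adjoint.

When $j=k$ and $X=Y$, the two operators in \eqref{blocks} are adjoint to each other, so $\|Y^*A_k^*\Pi A_kY\|_s\le C$. By \eqref{CS}, $\|X^*A_j^*\Pi A_kY\|_s\le C$ for all $j,k$. As $R_+-R_-=2i\Pi$, both operators in \eqref{blocks} are then bounded in $\mc C_s$. Summing over $j$ and $k$ gives \eqref{goal2}. This proves \eqref{goal} for $R_+$, and for $R_-$ by taking adjoints. In view of Section \ref{sub_strat}, Theorem \ref{thm_res} follows. \qed

\section{Bounds on eigenvalues. Proof of Theorems \ref{thm_keller} and \ref{thm_LT}}\label{sec_eig}

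The proof of \cite[Theorem 4]{GHK} uses three properties of $M$: the estimate \eqref{KRS}, the Sobolev inequality, and the absence of $L^2$ eigenvalues of $\Delta_g$. The last two hold on every asymptotically conic manifold, and the first is contained in Theorem \ref{thm_res}. This gives Theorem \ref{thm_keller}.

For Theorem \ref{thm_LT} we must check that the slightly larger Schatten exponent does no harm. Let $\mc K(z)=V|V|^{-1/2}(\Delta_g-z)^{-1}|V|^{1/2}$. As in \cite[Section 7]{GHK}, this is holomorphic in $\C\setminus[0,\infty)$. If it takes values in $\mc C_s$, the $z_j$ are the zeros of $\det_{\lceil s\rceil}(1+\mc K(z))$, with multiplicity. When $\gamma=0$, this determinant is a bounded function of $\sqrt z$ in the upper half-plane which does not vanish identically, and (i) is the Blaschke condition.

For the other parts we use \cite[Theorem 3.1]{Fr3}. Suppose that $\|\mc K(z)\|_s\le(m/d(z))^\varrho(m/|z|)^\sigma$ with $\varrho\ge0$ and $\sigma>0$, and let $\eps_1>0$. If $\varrho=0$, that theorem gives
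\begin{equation}\label{F1}
\sum_jd(z_j)|z_j|^{\frac{a-1}2}\le Cm^{\frac{1+a}2},\qquad a=(2s\sigma-1+\eps_1)_+ .
\end{equation}
If $\varrho>0$ and $s\sigma\ge1$, it gives, with $a=s\varrho+1+\eps_1$,
\begin{equation}\label{F2}
\begin{gathered}
\sum_{|z_j|\le m}\Big(\frac{d(z_j)}m\Big)^a\Big(\frac{|z_j|}m\Big)^{s\sigma-1}\le C,\\
\sum_{|z_j|\ge\mu m}\Big(\frac{d(z_j)}{|z_j|}\Big)^a\Big(\frac{|z_j|}m\Big)^{\varrho+\sigma-\eps'}\le C\mu^{-\eps'} .
\end{gathered}
\end{equation}

In case (ii), Theorem \ref{thm_res} applies with $\varrho=0$, $\sigma=1-\frac n{2p}$ and $m=C\|V\|_{L^p}^{1/\sigma}$. Since $2q\sigma-1=\frac{p(2n-1)-n^2}{n-p}<\eps$, we can choose $s>q$ and $\eps_1>0$ so that $a=\eps$ in \eqref{F1}. This is (ii).

In case (iii), we interpolate between \eqref{main} at $p=\frac{n+1}2$ and $\|(\Delta_g-z)^{-1}\|\le d(z)^{-1}$, as in \cite[Proposition 2.1]{Fr3}. This gives the required bound on $\mc K$ for every $s>2p$, with $\varrho=(\gamma-\frac12)/p$ and $\sigma=\frac1{2p}$. As $s\downarrow2p$ and $\eps_1\downarrow0$, the number $a+s\sigma-1$ decreases to $2\gamma$. We can thus arrange that $a+s\sigma-1=2\gamma+\eps$. Since $d(z_j)\le|z_j|$, \eqref{F2} implies (iii). \qed

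\section{Examples. Proof of Theorem \ref{thm_warp}}\label{sec_ex}

\subsection{Sufficient conditions for (H1) and (H3)}\label{sub_suff}
Consider an end with $Y=\Sph^{n-1}$. Let $\zeta$ be a smooth function which increases from $0$ to $1$ on $[1,2]$, and let $\mathfrak h_0$ be the round metric. On $\R^n$ take the metric
\[
dr^2+r^2\mathfrak h_r,\qquad\mathfrak h_r=\mathfrak h_0+\zeta(L^{-1}\log r)\big(\mathfrak h(1/r)-\mathfrak h_0\big).
\]
For large $L$ the tensor $r\p_r\mathfrak h_r$ is small. Then $r^2$ is strictly convex and the metric is non-trapping. Hence (H1) holds for spherical cross-sections.

To verify (H3), note that a geodesic segment with both ends close to $K$ stays close to $K$. Indeed, such segments remain in a compact set, because $r$ is convex near infinity. Suppose that the ends of a sequence of segments tend to $K$, while some intermediate points tend to $\rho\notin K$. As $K$ is invariant, the times from these points to both ends tend to infinity. So $\rho$ is trapped, which is a contradiction.

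Let $\mc V\subset T(S^*M)$ denote the bundle tangent to the fibers of $S^*M$.

\begin{prop}\label{prop_crit}
Suppose that over $K$ the contact distribution has a continuous invariant splitting $E^+\oplus E^-$ such that, for some $c>0$ and all unit vectors $Z_\pm\in E^\pm_\rho$,
\[
|d\varphi_tZ_+|\ge ce^{ct}\max(1,|d\varphi_tZ_-|),\qquad t\ge0 .
\]
Let $m_\pm=\max_K\dim(\mc V\cap E^\pm)$. If $m_++m_-<n-1$, then \emph{(H3)} holds.
\end{prop}

\begin{proof}
Extend $E^\pm$ continuously to a neighborhood of $K$. Since $m_++1\le n-1-m_-$, compactness shows that near $K$ each $\mc V_\rho$ contains a subspace of dimension $m_++1$ which is uniformly transverse to $E^-$. Along a long segment close to $K$, the usual invariant cone argument shows that $d\varphi_t$ expands this subspace exponentially and maps it into any prescribed thin cone about $E^+$. By compactness again, a subspace of dimension $m_++1$ in a thin enough cone contains a vector whose angle with $\mc V$ is bounded below. Thus $b(\rho,t)\ge c'e^{c't}$ for large $t$. Negative times follow by reversing the geodesic.
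\end{proof}

If $K$ is hyperbolic, we take $E^\pm$ to be the unstable and stable bundles. The condition then says that fewer than $\frac{n-1}2$ independent unstable Jacobi fields vanish at any one point. If the sectional curvatures are negative along the trapped geodesics, then $K$ is hyperbolic and $m_\pm=0$.

\subsection{Proof of Theorem \ref{thm_warp}}
(i) The function $\alpha$ tends to infinity at both ends, so it has a single critical point, say $r=0$. Unit speed geodesics satisfy $\ddot r=(\alpha'/\alpha)(1-\dot r^2)$. Hence $K$ is the unit energy level in the symplectic submanifold $\{r=\xi_r=0\}$, which is normally hyperbolic. So (H2) holds by \cite{NZ2,DV1}, and (H1) holds by Section \ref{sub_suff}.

A geodesic segment close to $K$ lies in the immersed surface $\R\times\Gamma$, where $\Gamma$ is a geodesic of $g_0$. This surface is totally geodesic, and its curvature $-\alpha''/\alpha$ is at most $-c^2<0$ near $r=0$. The normal Jacobi field tangent to the surface shows that $b(\rho,t)\ge c^{-1}\sinh(c|t|)$. This is (H3).

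(ii) Suppose that \eqref{KRS} holds for some $p$. For $\tau\ge1$ we have $\tau^{-1}(P^2+\tau^{-2})^{-1}=\Im(P-i/\tau)^{-1}$, and the $TT^*$ argument gives
\begin{equation}\label{quasi}
\|u\|_{L^{2p/(p-1)}}^2\le C\la^{\frac np-1}\big(\tau^{-1}\|u\|^2+\tau\|Pu\|^2\big).
\end{equation}
Let the critical point be $r=0$. We test \eqref{quasi} on
\[
u=\alpha(r)^{-\frac{n-1}2}\chi(r/w)(y_1+iy_2)^l,\qquad y\in\Sph^{n-1}\subset\R^n,\qquad\la^2=\frac{l(l+n-2)}{\alpha(0)^2},
\]
with $\chi\in C_0^\infty(\R)$ and $l\to\infty$. A fixed proportion of the mass of $u$ lies in a set of volume $O(w\la^{-(n-2)/2})$. By H\"older's inequality,
\[
\|u\|_{L^{2p/(p-1)}}^2\ge c\,w^{-\frac1p}\la^{\frac{n-2}{2p}}\|u\|^2 .
\]
If $\alpha''(0)=0$, then $\|Pu\|\le C(\la^{-1}w^{-2}+\la w^3)\|u\|$. With $w=\la^{-2/5}$ and $\tau=\la^{1/5}$, \eqref{quasi} forces
\[
\frac2{5p}+\frac{n-2}{2p}\le\frac np-\frac65,\qquad\text{that is,}\qquad p\le\frac{5n+6}{12}.
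\]
If $\alpha''(0)<0$, then $\alpha^{-2}$ has a nondegenerate minimum at $0$. We replace $\chi(r/w)$ by a cutoff of the ground state of the approximating harmonic oscillator, so that $w\sim\la^{-1/2}$, and we shift $\la$ by the corresponding bounded amount. Then $\|Pu\|\le C\la^{-1/2}\|u\|$. With $\tau=\la^{1/2}$, \eqref{quasi} forces $p\le\frac{n+1}3<\frac n2$. \qed

\appendix

\section{Proof of Lemma \ref{lem_bil}}\label{app}

We use the following case of Lee's bilinear theorem \cite[Theorem 1.1]{Lee}. Consider phases
\[
\Phi(z,\eta)=z'\cdot\eta+\tfrac12z_n\jap{H\eta,\eta}+\mc E(z,\eta),\qquad z=(z',z_n)\in[-1,1]^n,\quad|\eta|\le20n ,
\]
where $H$ ranges over a compact set of definite matrices, and $\mc E$ is bounded in $C^\infty$ and sufficiently small in a fixed $C^k$ norm. Let $\mc L$ be the operator with kernel $e^{i\varrho\Phi}a$, with $a$ bounded in $C^\infty$. If the supports of $u_1,u_2$ are at distance at least $\frac12$, then for every $\eps>0$ and $\varrho\ge1$,
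\begin{equation}\label{lee}
\|\mc Lu_1\,\mc Lu_2\|_{L^{(n+2)/n}}\le C_\eps\varrho^{-\frac{n^2}{n+2}+\eps}\|u_1\|\|u_2\| .
\end{equation}
The constant is uniform over such families; this is the form in which the theorem is applied in \cite[Section 3]{Lee} and \cite{BlS}.

We first rescale. Let $y_0'$ be the center of the ball in the lemma, and choose coordinates $(w,t)$ near $X$ with $w=\p_{y'}\phi(x,y_0')$. Then
\[
\phi(x,y_0'+\theta\eta)=\phi(x,y_0')+\theta w\cdot\eta+\theta^2\psi(w,t,\eta),
\]
with $\psi$ bounded in $C^\infty$. The vector $\p_t$ is normal to the cosphere at $\p_x\phi(x,y_0')$. By strict convexity, $\p_t\psi=\frac12\jap{H(w,t)\eta,\eta}+O(\theta)$ in $C^\infty$, with $H$ uniformly definite. Put $\mu=\la\theta^2$ and $z=(\la\theta w,\mu t)$. Up to a unimodular factor and an $L^2$ normalized dilation, $\mc T$ becomes $(\la\theta)^{(n-1)/2}\widetilde{\mc T}$, where $\widetilde{\mc T}$ has phase
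\[
\Psi(z,\eta)=z'\cdot\eta+\mu\,\psi(\theta z'/\mu,z_n/\mu,\eta).
\]
We cut off its amplitude smoothly to $|\eta|\le20n$. The set $E$ becomes a set $F$ with $|F|\le Cm^{(n+1)/2}$, where $m=(\theta/\theta_E)^2\ge1$. Since $dx\sim\la^{-n}\theta^{-n-1}dz$ and $\ell_E=m/\mu$, we have to prove that
\begin{equation}\label{bilgoal}
\int_F|\widetilde{\mc T}u_1\,\widetilde{\mc T}u_2|\,dz\le Cm^{1-\nu/2},\qquad\|u_1\|=\|u_2\|=1 .
\end{equation}

We have three estimates at our disposal:
\begin{equation}\label{threefacts}
\|\widetilde{\mc T}\|^2\le C\mu,\qquad\|1_{F'}\widetilde{\mc T}\|^2\le C|F'|^{\frac2{n+1}},\qquad|\widetilde{\mc T}\widetilde{\mc T}^*(z,\tilde z)|\le C\jap{z-\tilde z}^{-\frac{n-1}2},
\end{equation}
where $F'$ is any measurable set. The first two are \eqref{stein} in the new variables. For the third, consider the phase $\Psi(z,\eta)-\Psi(\tilde z,\eta)$, and take $\theta_*$ small. If $|z'-\tilde z'|\ge C|z_n-\tilde z_n|$, its gradient in $\eta$ has size $|z-\tilde z|$. Otherwise its Hessian is definite and of size $|z-\tilde z|$. Integration by parts and stationary phase give the bound.

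Fix a small $\eps=\eps(n)>0$. If $m$ is bounded or $\mu\le m^{1-\eps}$, then \eqref{bilgoal} follows from \eqref{threefacts}. Assume therefore that $m$ is large and $\mu>m^{1-\eps}$. Tile $\R^n$ by cubes $Q$ of side $m^{1+\eps}$. Call $Q$ heavy if $|F\cap Q|>m^{-\eps}|F|$, and let $F_0$ be the part of $F$ outside the heavy cubes. We split the kernel of $1_{F_0}\widetilde{\mc T}\widetilde{\mc T}^*1_{F_0}$ according to whether or not the two points lie in equal or adjacent cubes. By \eqref{threefacts},
\[
\|1_{F_0}\widetilde{\mc T}\|^2\le C(m^{-\eps}|F|)^{\frac2{n+1}}+C|F|m^{-(1+\eps)\frac{n-1}2}\le Cm^{1-\frac{2\eps}{n+1}} .
\]
This bounds the contribution of $F_0$ to \eqref{bilgoal}.

There are at most $m^\eps$ heavy cubes. Cover them by $O(m^{(3n+1)\eps})$ cubes $Q'$ of side $\varrho=m^{1-2\eps}\le m^{-\eps}\mu$. Let $z_0$ be the center of such a cube which meets $F$. The phase
\[
\Phi(z,\eta)=\varrho^{-1}\big(\Psi(z_0+\varrho z,\eta)-\Psi(z_0,\eta)\big)
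\]
has the form required in \eqref{lee}, with $\mc E=O(\theta+m^{-\eps})$ in $C^\infty$. We absorb $e^{i\Psi(z_0,\eta)}$ in $u_1$ and $u_2$ and undo the dilation. This gives $\|\widetilde{\mc T}u_1\,\widetilde{\mc T}u_2\|_{L^{(n+2)/n}(Q')}\le Cm^\eps$. By H\"older's inequality, the heavy cubes contribute at most
\[
Cm^{(3n+2)\eps}|F|^{\frac2{n+2}}\le Cm^{1-\frac1{n+2}+(3n+2)\eps}.
\]
For small $\eps$ this proves \eqref{bilgoal}, with $\nu=4\eps/(n+1)$. \qed

\end{document}
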